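# Lossless Integral Quadratic Constraints for First-Order Methods in Smooth Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhang, Bao, Lessard and Grosse bound the convergence rate of first-order methods on smooth, strongly monotone games by a linear matrix inequality (LMI) built from integral quadratic constraints (IQCs). Their test is only sufficient. We make it exact. We first show that finite data can be interpolated by a strongly monotone Lipschitz vector field if and only if they satisfy a family of quadratic inequalities indexed by alternating-current networks. With these constraints, the LMI certifies the true worst-case rate of every explicit time-invariant method. Pairwise IQCs do not have this property, even with all lags, and the conjecture that lags beyond the memory of a method are redundant is false. As applications, we prove that the best global rate of negative momentum is $1-\frac{4}{3\sqrt3}\kappa^{-3/2}+O(\kappa^{-5/2})$, and we give a one-query method with rate $1-0.6005/\kappa$ for large condition number $\kappa$. Finally, we improve the best known lower bound by a constant factor for time-invariant one-query methods.

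## 1 Introduction

Adversarial training, primal-dual learning and minimax optimization all lead to the problem of finding a zero of a monotone vector field. The speed of an algorithm for this problem depends on how it handles rotation, and convergence proofs have mostly been found one at a time.

Zhang et al. (2021) replaced this search by a semidefinite program (SDP). Their main theorem says that if a certain LMI is feasible, then the algorithm converges at a given rate. The LMI uses monotonicity and Lipschitz continuity between pairs of iterates. These pairwise inequalities do not guarantee that a vector field through the iterates exists (Ryu et al., 2020), so infeasibility proves nothing. Rubbens et al. (2026) derived stronger necessary conditions, and list this class among those with no known interpolation condition.

This paper closes that gap:

- We give necessary and sufficient interpolation conditions (Theorem 1). No conditions on a bounded number of points can do this (Proposition 1).
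- We prove that the LMI with these conditions is lossless, for every condition number and every explicit time-invariant method (Theorem 2).
- We disprove Conjecture 1 of Zhang et al. (2021), and show that all pairwise IQCs together can still miss the true rate (Propositions 2 and 3).

We then obtain sharp rates by hand:

- We find the exact global rate of negative momentum (NM) on an explicit parameter region, and its optimal leading constant over all parameters (Theorem 3). Earlier $1-\Theta(\kappa^{-3/2})$ guarantees were local (Zhang and Wang, 2021) or numerical (Zhang et al., 2021).
- We find the optimal amount of optimism. The resulting method beats the optimistic gradient method (OG), which numerical evidence had suggested was the best method with one step of memory (Theorem 4).
- We show that time-invariant one-query methods stay a constant factor away from the lower bound of Shugart and Altschuler (2025) (Theorem 5).

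### 1.1 Other Related Works

IQCs and the homotopy argument we use are due to Megretski and Rantzer (1997). Lessard et al. (2016) brought IQCs to optimization. Our use of Gram matrices follows performance estimation (Drori and Teboulle, 2014; Taylor et al., 2017), and Lyapunov functions of several iterates appear in Taylor et al. (2018).

The closest converse theorem is that of Kharitenko and Scherer (2023), who showed that the O'Shea–Zames–Falb test is exact for slope-restricted gradient fields when the dimension is unrestricted. For scalar nonlinearities it is not (Kharitenko, 2026). Interpolation conditions were already available for gradient fields.

Strengthening a condition by adding an unobserved point is the idea of Rubbens et al. (2026). Our new observation is that any number of such points can be eliminated exactly by one complex Schur complement. This operation is the Kron reduction of circuit theory, and Lemma 1 is a discrete relative of the saddle-point principle of Cherkaev and Gibiansky (1994) for complex conductivity.

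The ellipses in our analysis of NM go back to Manteuffel (1977) and were used for games by Azizian et al. (2020) and Zhang and Wang (2021). Shugart et al. (2026) study negative momentum for convex-concave minimax problems.

## 2 Preliminaries

### 2.1 Smooth Games as Variational Inequalities

Fix $0<m<L$, and put $\kappa=L/m$ and $\sigma=\sqrt{L^2-m^2}$. Define
$$q_m(y,u)=\langle u,y\rangle-m\|y\|^2,\qquad q_L(y,u)=L^2\|y\|^2-\|u\|^2 .$$
The class $\mathcal F$ consists of the maps $F:\mathbb R^d\to\mathbb R^d$, for any $d$, such that $q_m$ and $q_L$ are nonnegative on all differences $(y-y',F(y)-F(y'))$. The goal is to find the unique zero of $F$. Data $\{(y_j,u_j)\}$ are *interpolable* if some $F\in\mathcal F$ has $F(y_j)=u_j$ for all $j$.

Multiplication by $\lambda$ on $\mathbb C=\mathbb R^2$ belongs to $\mathcal F$ exactly when $\lambda$ lies in
$$S=\{\lambda:\operatorname{Re}\lambda\ge m,\ |\lambda|\le L\}.$$

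### 2.2 Algorithms as Feedback Systems

A *method* is a recursion
$$\xi_{k+1}=A\xi_k+Bu_k,\qquad y_k=C\xi_k+Du_k,\qquad u_k=F(y_k). \tag{1}$$
The state $\xi_k$ is a finite list of vectors in $\mathbb R^d$, and $y_k$ is a list of $p$ queries. The real matrices act blockwise and do not depend on $d$. The method is explicit, meaning that $D$ is strictly lower triangular.

We assume that some vector $\xi^\circ$ satisfies $A\xi^\circ=\xi^\circ$ and $C\xi^\circ=\mathbf 1$. We may then translate so that $F(0)=0$. Methods with one step of memory are
$$z_{k+1}=(1+\beta)z_k-\beta z_{k-1}-\eta F\big((1+\alpha)z_k-\alpha z_{k-1}\big). \tag{2}$$
OG has $(\alpha,\beta)=(1,0)$, and NM has $\alpha=0$, $\beta<0$.

Let $R_n$ be the supremum of $\|\xi_n\|/\|\xi_0\|$ over all $d$, all $F\in\mathcal F$ with $F(0)=0$, and all $\xi_0\ne0$. This sequence is submultiplicative. The *worst-case rate* is
$$\rho^*=\lim_{n\to\infty}R_n^{1/n}.$$

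### 2.3 Pairwise IQCs

The *sector* IQCs are $q_m\ge0$ and $q_L\ge0$ at $(y_k,u_k)$. The *off-by-$j$* IQCs are the same inequalities at $(y_{k+j}-y_k,\,u_{k+j}-u_k)$.

A *mode of frequency* $w\in\mathbb C$ is a nonzero complex solution $\xi_k=w^k\xi$, $u_k=w^ku$ of the two linear equations in (1). We view it as a sequence in $\mathbb R^2$. If $y_k=w^k$ and $u_k=\lambda w^k$, the off-by-$j$ forms at $k=0$ equal
$$|1-w^j|^2(\operatorname{Re}\lambda-m)\qquad\text{and}\qquad|1-w^j|^2(L^2-|\lambda|^2).$$
The sector forms are the same without the first factor.

## 3 Network IQCs for Variational Inequalities

### 3.1 Exact Interpolation

A *network* is a finite graph whose nodes are *terminals* $T$, one for each data point, and *internal nodes* $I$. Each edge $e$ carries weights $\mu_e,\ell_e\ge0$, not both zero. Every internal node is joined to a terminal by a path.

Given a pair $(y_a,u_a)$ at every node, the *energy* is
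$$E=\sum_{e=\{a,b\}}(\mu_eq_m+\ell_eq_L)(y_a-y_b,\ u_a-u_b).$$
Assign complex *potentials* to the nodes and *admittances* to the edges:
$$v_a=\sigma y_a+i(u_a-my_a)\in\mathbb C^d,\qquad \gamma_e=\ell_e+i\,\frac{2m\ell_e-\mu_e}{2\sigma}.$$
Let $\mathcal L$ be the graph Laplacian with weights $\gamma_e$. The response matrix of the network and its quadratic form are
$$Z=\mathcal L_{TT}-\mathcal L_{TI}\mathcal L_{II}^{-1}\mathcal L_{IT},\qquad Q_Z=\operatorname{Re}\sum_{j,k\in T}Z_{jk}\,v_j\cdot v_k .$$
The dot product is bilinear, with no conjugation. Thus $Q_Z$ is a real quadratic form in the data alone.

**Lemma 1.** *The matrix $\mathcal L_{II}$ is invertible, and $Q_Z=\min_{y_I}\max_{u_I}E$.*

We call $Q_Z\ge0$ a *network IQC*. Networks without internal nodes give the nonnegative combinations of pairwise IQCs.

**Theorem 1 (Interpolation).** *Finitely many pairs in $\mathbb R^d\times\mathbb R^d$ are interpolable by some $F\in\mathcal F$ on $\mathbb R^d$ if and only if $Q_Z\ge0$ for every network.*

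Unlike in the convex case, the inequalities must involve arbitrarily many points.

**Proposition 1.** *For every $N\ge2$ there are $N+1$ pairs that are not interpolable, although any $N$ of them are.*

### 3.2 A Lossless Test for Exponential Convergence

Fix a window length $n\ge1$. The lifted state $x_k=(\xi_k,u_k,\dots,u_{k+n-2})$ obeys a linear recursion
$$x_{k+1}=\hat Ax_k+\hat Bu_{k+n-1}.$$
Take as terminals the solution $(0,0)$ and the pairs queried in iterations $k,\dots,k+n-1$. Then $Q_Z$ is a quadratic form in $(x_k,u_{k+n-1})$. Its real symmetric matrix $M_Z$ does not depend on $d$. Consider the LMI
$$\begin{bmatrix}\hat A^\top P\hat A-\rho^2P&\hat A^\top P\hat B\\ \hat B^\top P\hat A&\hat B^\top P\hat B\end{bmatrix}+M_Z\prec0. \tag{3}$$

**Theorem 2 (Main theorem).** *For every method (1) and every $\rho>0$, the following are equivalent.*

*(a) $\rho^*<\rho$.*

*(b) There are a window length, a network and a matrix $P\succ0$ satisfying (3).*

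*(c) The method has spectral radius less than $\rho$ on $F=m\,\mathrm{Id}$, and there are a window length and a network such that $Q_Z<0$ on every mode with $|w|=\rho$.*

So every valid rate bound has a quadratic Lyapunov proof, up to an arbitrarily small loss.

**Remark 1.** The proof of (a)$\Leftrightarrow$(b) uses explicitness only through unique solvability of (1) and a bound $\|u_k\|\le K\|\xi_k\|$. It therefore also covers the proximal point method.

**Remark 2.** One can keep the internal nodes, fix their positions as linear combinations of the window, and treat their values as free inputs. The test is then linear in $P$ and the edge weights.

Rational combinations suffice. Indeed, weak Lipschitz edges can be added to make $\operatorname{Re}\mathcal L_{II}\succ0$. By identity (5) below, the enlarged LMI is then strict at the minimizing positions, and hence at nearby ones. So $\rho^*$ is the limit of a decreasing sequence of SDP bounds.

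## 4 Sharp Rates for Smooth Games

### 4.1 Warm-up: Pairwise IQCs Are Not Enough

Conjecture 1 of Zhang et al. (2021) states that, for a method with $T$ steps of memory, off-by-$j$ IQCs with $j>T$ do not improve their SDP bound. It fails for $T=1$.

**Proposition 2.** *Take NM with $m=1$, $L^2=3.9$, $\eta=\frac12$ and $\beta=-\frac12$. With the sector and off-by-one IQCs, the SDP of Zhang et al. (2021) is infeasible for every $\rho<1$. With the off-by-two IQCs added, it is feasible for some $\rho<1$.*

Adding all lags does not make the test exact.

**Proposition 3.** *Take NM with $m=5$, $L=7$, $\eta=\frac18$ and $\beta=-\frac38$. Then $\rho^*=3/4$, and networks with one internal node prove this. However, some sequence with $\|z_k\|=\sqrt2\,(0.754)^k$ satisfies the recursion and every pairwise IQC.*

### 4.2 The Exact Global Rate of Negative Momentum

**Theorem 3.** *Consider (2) with $\alpha=0$.*

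*(i) Let $\eta>0$ and $-1<\beta<0$. Let $\rho_c$ be the largest modulus of a root of $w^2-(1+\beta-\eta(m+i\sigma))w+\beta$. If $\rho_c<1$ and*
$$2(1+\beta)(1+\rho_c^2)(\rho_c^2+\beta)>\eta^2L^2\rho_c^2, \tag{4}$$
*then $\rho^*=\rho_c$.*

*(ii) For every $\kappa>1$, let $r>0$ solve*
$$\cosh r+\sqrt{3\kappa}\,\sinh r=\frac2\kappa+\sqrt{1-\frac{4(\kappa^2-1)}{3\kappa^3}},$$
*and take*
$$\eta=\frac{4e^{-r}}{L(\sqrt{3\kappa}+1)},\qquad\beta=-e^{-2r}\,\frac{\sqrt{3\kappa}-1}{\sqrt{3\kappa}+1}.$$
*Then $\rho^*=e^{-r}$.*

*(iii) For all real $\eta,\beta$ with $\rho^*<1$,*
$$\sinh\log\frac1{\rho^*}\le\frac{4}{3\sqrt3\,(\kappa-1)\sqrt{\kappa+1}}.$$

*Consequently, $\inf_{\eta,\beta}\rho^*=1-\frac4{3\sqrt3}\kappa^{-3/2}+O(\kappa^{-5/2})$.*

The certificate for (i) uses the off-by-two IQC.

### 4.3 How Much Optimism Is Best?

Treating $\alpha$ as a free parameter gives the generalized OG of Mokhtari et al. (2020). Let $\varphi=(1+\sqrt5)/2$.

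**Theorem 4.** *Fix $\alpha\ge0$ and $h>0$, and consider (2) with $\beta=0$ and $\eta=h/L$.*

- *If $h^2\alpha^2(2\alpha+1)<2\alpha-1$, then $\rho^*=1-h/\kappa+o(1/\kappa)$ as $\kappa\to\infty$.*
- *If the reverse strict inequality holds, then $\rho^*>1$ for all large $\kappa$.*

*The supremum of the admissible $h$ is $2\varphi^{-5/2}>0.6005$, and it corresponds to $\alpha=\varphi/2$.*

For OG the threshold is $1/\sqrt3\approx0.577$, which is known for linear rotations (see Shehu, 2026). The numerical bound of Zhang et al. (2021) corresponds to $h\approx1/2$. We know of no earlier method with a proved global constant as large as $0.6$ per query.

### 4.4 Can the Linear Lower Bound Be Attained?

Shugart and Altschuler (2025) used linear vector fields to prove the lower bound $1-(\frac4{3\sqrt3}+o(1))/\kappa$. Nonlinear fields give a stronger one.

**Theorem 5.** *There is an absolute constant $\epsilon_0>0$ such that, for all large $\kappa$, every method (1) with $p=1$ and any finite memory satisfies*
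$$\rho^*\ge1-\Big(\frac4{3\sqrt3}-\epsilon_0\Big)\frac1\kappa .$$

## 5 Discussion

Theorem 2 determines the worst-case rate of a given method, but it gives no bound on the size of the network needed.

We also have not found the best method. Among time-invariant one-query methods, the best leading constant in $1-\rho^*\sim\mathrm{const}/\kappa$ is at least $2\varphi^{-5/2}$ and strictly less than $4/(3\sqrt3)\approx0.7698$. Its value remains open. We do not know whether Theorem 5 extends to time-varying or adaptive methods.

## Appendix A. Proofs

### A.1 Proofs for Section 3

**Proof of Lemma 1.** Suppose $\mathcal L_{II}f=0$, and extend $f$ by zero to the terminals. Then $\sum_e\gamma_e|f_a-f_b|^2=0$. The real part shows that $f_a=f_b$ when $\ell_e>0$. The imaginary part then shows the same when $\mu_e>0$. By connectivity, $f=0$.

For $v=\sigma y+i(u-my)$, expansion gives
$$v\cdot v=q_L+2(m+i\sigma)q_m,\qquad\text{so}\qquad\operatorname{Re}(\gamma_e\,v\cdot v)=\mu_eq_m+\ell_eq_L .$$
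Hence $E=\operatorname{Re}(v^\top\mathcal Lv)$. Put $v^\circ=-\mathcal L_{II}^{-1}\mathcal L_{IT}v_T$ and $\delta=v_I-v^\circ$. Completing the square gives
$$E=Q_Z+\operatorname{Re}(\delta^\top\mathcal L_{II}\delta). \tag{5}$$
The entrywise real part of $\mathcal L$ is the Laplacian with weights $\ell_e\ge0$, so $\operatorname{Re}\mathcal L_{II}\succeq0$.

If $\sigma y_I=\operatorname{Re}v^\circ$, then $\delta$ is purely imaginary, so $E\le Q_Z$ for every $u_I$. For arbitrary $y_I$, the choice $u_I=my_I+\operatorname{Im}v^\circ$ makes $\delta$ real, so $E\ge Q_Z$. ∎

**Proof of Theorem 1.** Suppose $F$ interpolates the data. Take the minimizing $y_I$ in Lemma 1 and set $u_a=F(y_a)$. Then $0\le E\le Q_Z$.

Conversely, suppose all network IQCs hold. Fix finitely many further positions $y_a\in\mathbb R^d$. We claim that values $U=(u_a)$ can be chosen so that all pairwise inequalities hold on the enlarged data.

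Let $g(U)$ list $q_m$ and $q_L$ over all pairs of points. Each entry is concave in $U$, so the set
$$\mathcal K=\{t:t\le g(U)\text{ for some }U\}$$
is convex. It is also closed, because a lower bound on the Lipschitz entries involving one fixed terminal bounds $U$.

If the claim fails, then $0\notin\mathcal K$. Strict separation gives edge weights with $\sup_UE<0$. The weights are nonnegative because $\mathcal K$ is closed downward.

Delete the components that contain no terminal. The supremum stays negative, since $u_a=my_a$ makes their contribution nonnegative. What remains is a network, and Lemma 1 gives $Q_Z\le\sup_UE<0$. This contradiction proves the claim.

Apply the claim to the initial segments of a countable dense subset of $\mathbb R^d$. At each point the values are bounded, by the Lipschitz inequality with a terminal. A diagonal subsequence gives values on the whole dense set that satisfy all pairwise inequalities with each other and with the data. Their continuous extension is the required $F$. ∎

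**Proof of Proposition 1.** Let $e_1,\dots,e_N$ be the vertices of a regular simplex centered at $0$, and let $e_0$ be a unit vector orthogonal to them. The barycenters of the facets have a common norm $s>0$. Put $t=s\sqrt{\kappa-1}$, and take the pairs $(e_j,Le_j)$ for $1\le j\le N$ together with $(te_0,0)$.

An interpolant satisfies $\sum_j\|F(0)-Le_j\|^2\le L^2\sum_j\|e_j\|^2$, which forces $F(0)=0$. Strong monotonicity then fails between $0$ and $te_0$.

Without the last pair, $L\,\mathrm{Id}$ interpolates. Without one vertex, let $b$ be the barycenter of the other vertices. The pair $(te_0-b,-Lb)$ has $q_m=0$ and $q_L\ge0$. Identifying $\operatorname{span}(e_0,b)$ with $\mathbb C$, we get $-Lb=\lambda(te_0-b)$ for some $\lambda\in S$.

Let $J$ act as $\lambda$ on this plane and as $L$ on its orthogonal complement, which contains $e_j-b$ for every remaining vertex. Then $z\mapsto Lb+J(z-b)$ interpolates. ∎

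**Proof of Theorem 2.** Write $V(x)=x^\top(P\otimes I_d)x$. By explicitness, $\|\xi_k\|\le\|x_k\|\le K\|\xi_k\|$ on trajectories, with $K$ independent of $F$ and $d$. By Theorem 1, any symmetric solution $P$ of (3) gives some $\varepsilon>0$ such that all trajectories satisfy
$$V(x_{k+1})\le\rho^2V(x_k)-\varepsilon\|x_k\|^2. \tag{6}$$

*(b) implies (a) and (c).* If $P\succ0$, then (6) gives $\rho^*<\rho$. In particular, the spectral radius condition in (c) holds. On a mode with $|w|=\rho$ we have $V(x_1)=\rho^2V(x_0)$, so (3) gives $Q_Z<0$.

*(a) implies (b).* Choose $n$ with $R_n<\rho^n$. Let $M_0$ be the matrix of $\|\xi_n\|^2-\rho^{2n}\|\xi_0\|^2$ in the variables $(\xi_0,u_0,\dots,u_{n-1})$. The matrices $M_Z$ form a convex cone, since networks can be scaled and connected in parallel.

We claim that $M_0+M_Z\prec0$ for some network. Otherwise, separation from the open cone of negative definite matrices gives a nonzero $X\succeq0$ with
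$$\operatorname{tr}(XM_0)\ge0,\qquad\operatorname{tr}(XM_Z)\ge0\ \text{ for every network}.$$
Write $X$ as the Gram matrix of vectors $(\xi_0,u_0,\dots,u_{n-1})$, and define $\xi_k$ and $y_k$ by the linear equations in (1).

By Theorem 1, these vectors form a trajectory of some $F\in\mathcal F$ with $F(0)=0$. We have $\xi_0\ne0$, since otherwise the trajectory and $X$ would vanish. But $\|\xi_n\|\ge\rho^n\|\xi_0\|$, which contradicts $R_n<\rho^n$. This proves the claim.

The states $\xi_k,\dots,\xi_{k+n-1}$ are linear functions of $x_k$. Set
$$V_0(x_k)=\sum_{j=0}^{n-1}\rho^{2(n-1-j)}\|\xi_{k+j}\|^2 .$$
Then $V_0(x_{k+1})-\rho^2V_0(x_k)=\|\xi_{k+n}\|^2-\rho^{2n}\|\xi_k\|^2$, so $V_0$ satisfies (3). Adding a small multiple of $\|x\|^2$ makes it positive definite and preserves the strict inequality.

*(c) implies (a).* We use the strict Kalman–Yakubovich–Popov lemma (Rantzer, 1996, Theorem 2). It states that, if $\hat A$ has no eigenvalue of modulus $\rho$, then (3) has a symmetric solution exactly when $M_Z$ is negative on all nonzero complex $(x,u)$ with $wx=\hat Ax+\hat Bu$ and $|w|=\rho$. These pairs are precisely the modes.

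To meet the eigenvalue hypothesis, subtract from the input the linear feedback produced by $F=m\,\mathrm{Id}$. Under this feedback, every lifted trajectory follows the method on $m\,\mathrm{Id}$ after $n-1$ steps. The new state matrix therefore has spectral radius less than $\rho$. We obtain (6), with $P$ possibly indefinite.

Fix $F$, and let $F_\tau=(1-\tau)m\,\mathrm{Id}+\tau F\in\mathcal F$ for $\tau\in[0,1]$. Call $\tau$ *good* if $V(x_0)\ge0$ on every trajectory of $F_\tau$. The value $0$ is good, because then $V(x_0)\ge\rho^{-2k}V(x_k)\to0$.

If $\tau$ is good, then $V(x_1)\ge0$ by time invariance. So (6) gives
$$V(x_0)\ge\varepsilon\rho^{-2}\|x_0\|^2. \tag{7}$$
For fixed $\xi_0$, replacing $\tau$ by $\tau'$ changes $x_0$ by at most $K'|\tau-\tau'|\,\|\xi_0\|$, since only finitely many explicit steps are involved. Hence all $\tau'$ within a fixed distance of a good value are good. So $\tau=1$ is good.

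Thus (7) holds on all trajectories of $F$, with constants independent of $F$ and $d$. Together with (6), this gives $\rho^*<\rho$. ∎

### A.2 Proofs for Section 4

We first record the geometry of (2) with $\alpha=0$ and $\eta>0$. A mode $z_k=w^k$ has $u_k=\lambda z_k$, where $\lambda=(1+\beta-w-\beta/w)/\eta$. Write $w=\rho e^{i\theta}$, $\rho=e^{-r}$ and $t=\cos\theta$. Then
$$\lambda=c-at-ib\sin\theta,\qquad a=\frac{\rho+\beta/\rho}{\eta},\quad b=\frac{\rho-\beta/\rho}{\eta},\quad c=\frac{1+\beta}{\eta}=a\cosh r+b\sinh r. \tag{8}$$
This curve is an ellipse $\mathcal E_\rho$.

For a given $\lambda$, the two frequencies have product $\beta$, so the larger has modulus at least $\sqrt{|\beta|}$. For $\rho>\sqrt{|\beta|}$, both semi-axes are positive and strictly increasing in $\rho$. In this range, the spectral radius at $\lambda$ is less than $\rho$ exactly when $\lambda$ is inside $\mathcal E_\rho$. It equals $\rho$ exactly when $\lambda\in\mathcal E_\rho$.

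**Proof of Proposition 2.** The recursion is $u_k=z_k+z_{k-1}-2z_{k+1}$.

*Infeasibility.* Take $z_k=(e^{ik\theta},\sqrt{7/8}\,(-1)^k)$ with $\cos\theta=7/8$. The first component has $\operatorname{Re}\lambda=1/8$ and $|\lambda|^2=17/8$. The second has $\lambda=2$.

Their contributions to $(q_m,q_L)$ are $(-0.875,\,1.775)$ and $(0.875,\,-0.0875)$. The sector IQCs add these with weights $(1,1)$, and the off-by-one IQCs add them with weights $(\frac14,4)$. All four sums are nonnegative. Since $\|z_k\|$ is constant, no $\rho<1$ can be certified.

*Feasibility.* In this proof only, let $a,b,c,d$ denote $z_{k+1}-z_k,\dots,z_{k-2}-z_{k-3}$, and let products denote inner products. The off-by-two monotonicity form plus the off-by-one Lipschitz form, both ending at time $k$, equals
$$Q=(b+c)(c+d-2a-2b)+3.9\,b^2-(b+c-2a)^2 .$$
Define
$$V(b,c,d)=4b^2+\tfrac32c^2+\tfrac32d^2-2bc+cd-2bd .$$
Its leading principal minors are $4,5,6$, so it is positive definite. Expansion gives
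$$V(a,b,c)-V(b,c,d)+Q=-\tfrac32(d-b)^2-\tfrac1{10}b^2 .$$
Adding $\varepsilon(-b^2+2c^2+d^2)$ to $V$ adds $\varepsilon(-a^2+3b^2-c^2-d^2)$ to the right side. For small $\varepsilon>0$, the right side becomes negative definite and $V$ stays positive definite.

We now pass to the state used in the SDP of Zhang et al. (2021). We use Finsler's lemma: if $G\preceq0$ and $H$ is negative definite on $\ker G$, then $G+\varepsilon H\prec0$ for small $\varepsilon>0$.

As a form in $z_{k-3},\dots,z_{k+1}$, the expression above vanishes only on constant sequences. Add $\varepsilon'\sum_{j=0}^3\|z_{k-j}\|^2$ to $V$, and add $\varepsilon'$ times the monotone sector form to $Q$. On a constant sequence these additions contribute $-\varepsilon'\|z\|^2$. For small $\varepsilon'$ we get a strict inequality, with $V$ positive definite in $z_{k-3},\dots,z_k$.

Their state also stores past values of $(y,u)$. The vectors $z_{k-3},\dots,z_k$ parametrize the invariant subspace on which the stored values agree with the recursion. Every state enters this subspace in two steps, so the quotient dynamics are autonomous and nilpotent.

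Add to $V$ a large multiple of a strict quadratic Lyapunov function for the quotient. Finsler's lemma gives $P\succ0$ and a strict LMI on the full space at $\rho=1$. By continuity, the LMI holds for some $\rho<1$. ∎

**Proof of Proposition 3.** For $F=7\,\mathrm{Id}$ the characteristic roots are $-\frac34$ and $\frac12$, so $\rho^*\ge\frac34$. For $F=5\,\mathrm{Id}$ their modulus is $\sqrt{3/8}<\frac34$.

Take $\rho$ slightly larger than $\frac34$, and put $\tau=1/(1+\rho)$. Join one internal node to $y_0$ and $y_1$ with Lipschitz weights $1-\tau$ and $\tau$. Join it to the solution with monotonicity weight $4$.

Place the node at $\bar y=(1-\tau)y_0+\tau y_1$, and write its value as $\bar u+e$, where $\bar u=(1-\tau)u_0+\tau u_1$. Then
$$E=\tau(1-\tau)\,q_L(y_1-y_0,u_1-u_0)+4q_m(\bar y,\bar u)+4\langle e,\bar y\rangle-\|e\|^2 .$$
Maximizing over $e$ and using Lemma 1, we find on a mode that
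$$(1+\rho)^2Q_Z\le\rho|1-w|^2(49-|\lambda|^2)+4|\rho+w|^2(\operatorname{Re}\lambda-4).$$

Put $x=1-t\in[0,2]$. We have $c+a>7$, and
$$(c+a)^2-|\lambda|^2=(1+t)\big(2ac-(b^2-a^2)x\big),\qquad|\rho+w|^2=2\rho^2(1+t).$$
Hence $(1+\rho)^2Q_Z<\rho(1+t)H_\rho(x)$, where
$$H_\rho(x)=\big((1-\rho)^2+2\rho x\big)\big(2ac-(b^2-a^2)x\big)+8\rho(c-a+ax-4).$$
At $\rho=\frac34$ we have $(a,b,c)=(2,10,5)$ and $H_\rho(x)=-\frac52-144(x-\frac18)^2$. So $H_\rho<0$ on $[0,2]$ for nearby $\rho$. Theorem 2 gives $\rho^*=\frac34$.

Now let $\rho=0.754$ and $s=8\rho-3/\rho$. The sequences
$$z_k=\rho^k\big(1,(-1)^k\big),\qquad u_k=\rho^k\big(5-s,\,(5+s)(-1)^k\big)$$
satisfy the recursion. Up to the factor $\rho^{2k}$, the off-by-$j$ monotonicity form is
$$s\big[(1-(-\rho)^j)^2-(1-\rho^j)^2\big]\ge0 .$$
The off-by-$j$ Lipschitz form is at least
$$\big(49-(5-s)^2\big)(1-\rho)^2-\big((5+s)^2-49\big)(1+\rho)^2>2.43-2.31>0 .$$
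Letting $j\to\infty$ gives the sector IQCs. ∎

**Proof of Theorem 3.** *(i)* Multiplication by $m+i\sigma$ shows that $\rho^*\ge\rho_c$. Condition (4) implies $\rho_c^2>|\beta|$. In the notation (8) at $\rho=\rho_c$, it reads $4ac\cosh r>L^2$.

For $\rho$ near $\rho_c$, set $t_m=(c-m)/a$. It lies in $(-1,1)$ because $m+i\sigma\in\mathcal E_{\rho_c}$ and $\sigma>0$. On a mode,
$$\operatorname{Re}\lambda-m=a(t_m-t),\qquad L^2-|\lambda|^2=g(t):=L^2-(c-at)^2-b^2(1-t^2).$$
Divide the quadratic $g$ by $t-t_m$:
$$g(t)=(t-t_m)\,l(t)+g(t_m).$$
Here $l$ is affine with slope $b^2-a^2>0$, and $g(t_m)=\sigma^2-b^2(1-t_m^2)$. This remainder is zero at $\rho_c$. It is negative for $\rho>\rho_c$, because $m+i\sigma$ is then inside the ellipse.

At $\rho_c$, (8) gives $g(-\cosh r)=L^2-4ac\cosh r<0$. Hence $l(-\cosh r)>0$, and this persists for $\rho$ slightly larger. Since $|1+w|^2=2\rho(t+\cosh r)$, we can write
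$$l(t)/a=\mu_1+\mu_2|1+w|^2\qquad\text{with }\mu_1,\mu_2>0 .$$
Therefore, for $\rho<1$ slightly larger than $\rho_c$,
$$\big(\mu_1|1-w|^2+\mu_2|1-w^2|^2\big)(\operatorname{Re}\lambda-m)+|1-w|^2(L^2-|\lambda|^2)=|1-w|^2g(t_m)<0 .$$
The left side is a positive combination of off-by-one and off-by-two forms. Also $m$ is inside $\mathcal E_\rho$. Theorem 2 gives $\rho^*<\rho$, and we let $\rho\downarrow\rho_c$.

*(ii)* The quantity $4(\kappa^2-1)/(3\kappa^3)$ lies in $(0,1)$ and is less than $4/(3\kappa)$. So the right side of the equation for $r$ exceeds $1$, and $r>0$ exists.

At $\rho=e^{-r}$, the given parameters yield $a=L/2$ and $b=a\sqrt{3\kappa}$. The equation for $r$ says that $c=m+a\sqrt{1-\sigma^2/b^2}$. Thus $m+i\sigma\in\mathcal E_\rho$, and $\rho_c=e^{-r}$. Since $c>a$, we have $4ac\cosh r>L^2$, so (i) applies.

*(iii)* The characteristic polynomial at $\lambda=m$ has its roots in the open unit disc. Its value $\eta m$ at $w=1$ is therefore positive, so $\eta>0$.

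For any $\rho\in(\rho^*,1)$, the points $m$, $L$ and $m+i\sigma$ are inside $\mathcal E_\rho$. Hence $a>(L-m)/2$ and
$$c-m<a\sqrt{1-\sigma^2/b^2}\le a-\frac{a\sigma^2}{2b^2}.$$
By (8), $b\sinh r\le c-a$. It follows that
$$\sinh r\le\frac mb-\frac{(L-m)\sigma^2}{4b^3}\le\frac{4\,m^{3/2}}{3\sqrt3\,\sigma\sqrt{L-m}},$$
where the last step maximizes over $b>0$. Letting $\rho\downarrow\rho^*$ proves (iii).

Finally, the right side of the equation in (ii) is $1+\frac4{3\kappa}+O(\kappa^{-2})$. So $r=\frac4{3\sqrt3}\kappa^{-3/2}+O(\kappa^{-5/2})$, which matches (iii). ∎

**Proof of Theorem 4.** Scale so that $L=1$ and $m=1/\kappa$. Up to a scalar, a mode has $y=(1+\alpha)w-\alpha$ and $hu=w(1-w)$.

Suppose $h^2\alpha^2(2\alpha+1)<2\alpha-1$. This implies $h^2\alpha(1+\alpha)<1$, and that both
$$\mu=\frac{\alpha}{1-h^2\alpha(1+\alpha)}\qquad\text{and}\qquad g=2\alpha-1-\mu h^2$$
are positive. Add $2h$ times the monotone sector form to $\mu h^2$ times the off-by-one Lipschitz form. On a mode the sum is $\Phi(w)-2hm|y|^2$, where
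$$\Phi(w)=2\operatorname{Re}\big(\overline{w(1-w)}\,y\big)+\mu|1-w|^2\big(h^2|y|^2-|w|^2|1-w|^2\big).$$

On the unit circle, put $s=|1-w|^2$. The first term equals $(1-2\alpha)s+\alpha s^2$, and $|y|^2=1+\alpha(1+\alpha)s$. So $\Phi=-gs$ there. It follows that, on the whole plane,
$$\Phi(w)=-g|1-w|^2+(1-|w|^2)\Theta(w)$$
for a polynomial $\Theta$ in $\operatorname{Re}w$ and $\operatorname{Im}w$. Differentiating along the real axis gives $\Theta(1)=1$.

Fix $0<h'<h$. On the circle $|w|=1-h'm$, the sum equals
$$-g|1-w|^2-2(h-h')m+O(m|1-w|+m^2),$$
which is negative for small $m$. On $F=m\,\mathrm{Id}$ the characteristic roots are $1-hm+O(m^2)$ and $O(m)$. Theorem 2 now gives $1-hm+O(m^2)\le\rho^*<1-h'm$. Since $h'<h$ was arbitrary, the first statement follows.

For the second, recall the Schur–Cohn condition: if both roots of $w^2+a_1w+a_0$ lie in the closed unit disc, then $|a_1-a_0\bar a_1|\le1-|a_0|^2$. At $\lambda=i$ we have $a_1=-1+ih(1+\alpha)$ and $a_0=-ih\alpha$. Squaring the condition gives $h^2\alpha^2(2\alpha+1)\le2\alpha-1$. If this fails, some root lies outside the closed disc. The same then holds at $\lambda=m+i\sigma$ for small $m$.

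With $x=1/(2\alpha)$, the threshold for $h$ is $2x\sqrt{(1-x)/(1+x)}$. It is largest when $x^2+x=1$, that is, at $x=1/\varphi$. Its value there is $2\varphi^{-5/2}$. ∎

**Proof of Theorem 5.** Scale so that $L=1$. Let $\Psi_m$ map the unit disc conformally onto the complement of $S$ in the Riemann sphere, with $\Psi_m(0)=\infty$ and $\Psi_m(\rho_0)=0$ for some $\rho_0\in(0,1)$.

The set $S$ is bounded by two circular arcs. So $\Psi_m$ is a composition of Möbius maps and a power, all depending continuously on $m$. As $m\to0$, it converges uniformly on $\frac12\le|z|\le1$ to a map $\Psi_0$ onto the exterior of the half disc $\Omega=\{\operatorname{Re}\lambda\ge0,\ |\lambda|\le1\}$.

The Green's function of the exterior of $\Omega$, with pole at infinity, has normal derivative $4/(3\sqrt3)$ at $0$ (Shugart and Altschuler, 2025). Since $m+(1-m)\Omega\subset S\subset m+\Omega$, we get
$$1-\rho_0=\big(\tfrac4{3\sqrt3}+o(1)\big)m .$$

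Suppose the theorem is false. Then there are a sequence $m\to0$, methods, and numbers $\rho\in(\rho^*,1)$ with $1-\rho\ge(1-o(1))(1-\rho_0)$. We may assume that $A$ has no eigenvalue of modulus $\rho$.

*Step 1: the frequency response approaches the boundary of $\Omega$.* Write $C(wI-A)^{-1}B=N(w)/\Delta(w)$ with $\Delta(w)=\det(wI-A)$. For $\lambda\in S$, the characteristic polynomial $\Delta-\lambda N$ has no zero in $|w|\ge\rho$. So $\lambda(w)=\Delta(w)/N(w)$ omits $S$ there. Also $\lambda(\infty)=\infty$, and $\lambda(1)=0$ because $\Delta(1)=0$.

By Schwarz's lemma,
$$g(z)=z^{-1}\,\Psi_m^{-1}\big(\lambda(\rho/z)\big)$$
is holomorphic with $|g|\le1$ on the closed disc. Moreover $g(\rho)=\rho_0/\rho$, so $\rho_0\le\rho$. Harnack's inequality for $\operatorname{Re}(1-g)$ gives
$$\frac1{2\pi}\int_0^{2\pi}|1-g(e^{i\theta})|^2\,d\theta\le2\operatorname{Re}(1-g(0))\le\frac{4(\rho-\rho_0)}{\rho(1-\rho)}\to0 .$$
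Put $w=w(\theta)=\rho e^{-i\theta}$ and $\psi=\Psi_0(e^{i\theta})$. Then $\lambda(w)\to\psi$ in measure.

*Step 2: two frequency bands.* Fix intervals $I_1,I_2\subset[0,2\pi]$ such that

- $\operatorname{Re}\psi=0$ and $|\psi|\le\frac12$ on $I_1$;
- $|\psi|=1$ and $\operatorname{Re}\psi\ge\frac12$ on $I_2$.

For every integer $l\ge1$ we have $|1-w^l|\ge|\sin l\theta|$, and the set $\{\theta:|\sin l\theta|<s\}$ has measure at most $2\pi s$. So there is an absolute $c_0\in(0,1]$ with the following property. On any subset of $I_j$ with at least half its measure, the normalized $L^2$ norm of $1-w^l$ lies in $[c_0,2]$ for all $l\ge1$.

Put $\varepsilon=c_0/12$. Far enough along the sequence, $m\le\varepsilon^2$, and $|\lambda(w)-\psi|\le\varepsilon^2$ on such subsets $E_j\subset I_j$. Let $H_j$ be the complex space $L^2(E_j)$ with normalized measure, viewed as a real Hilbert space.

*Step 3: a nonlinear field.* Define multiplication operators $\Lambda_1=\psi+5\varepsilon^2$ on $H_1$ and $\Lambda_2=(1-5\varepsilon^2)\psi$ on $H_2$. Pointwise, $|\lambda(w)-\Lambda_j|\le6\varepsilon^2$ and
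$$\operatorname{Re}\Lambda_1-m\ge4\varepsilon^2,\quad|\Lambda_1|\le\tfrac34,\qquad\operatorname{Re}\Lambda_2-m\ge\tfrac14,\quad|\Lambda_2|\le1-4\varepsilon^2 .$$

Define $N_1$ from a subset of $H_2$ to $H_1$ by $N_1(0)=0$ and $N_1(w^k)=(\lambda(w)-\Lambda_1)w^k$ for $k\ge0$. For $k<l$, the images of $w^k$ and $w^l$ differ by at most
$$12\varepsilon^2\rho^k=\varepsilon c_0\rho^k\le\varepsilon\|w^k-w^l\|_{H_2}.$$
The same Lipschitz bound holds against $0$. By Kirszbraun's theorem, $N_1$ extends to an $\varepsilon$-Lipschitz map $H_2\to H_1$. Define $N_2:H_1\to H_2$ symmetrically, and put
$$F(f_1,f_2)=\big(\Lambda_1f_1+N_1(f_2),\ \Lambda_2f_2+N_2(f_1)\big).$$

Consider a difference whose two components have norms $s_1$ and $s_2$. Then
$$q_m\ge4\varepsilon^2s_1^2+\tfrac14s_2^2-2\varepsilon s_1s_2\ge0 .$$
The Lipschitz constant of $F$ is at most the norm of
$$\begin{bmatrix}3/4&\varepsilon\\ \varepsilon&1-4\varepsilon^2\end{bmatrix},$$
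which is $1$. So $F$ is $m$-strongly monotone and $1$-Lipschitz, and $F(0)=0$.

On both bands set $\xi_k=w^k(wI-A)^{-1}B\lambda(w)$, which is a bounded function of $\theta$. Then $y_k=(w^k,w^k)$ and $F(y_k)=\lambda(w)y_k$. This is a trajectory of the method with $\|\xi_k\|=\rho^k\|\xi_0\|>0$.

Finally, restrict and orthogonally project $F$ to the finite-dimensional span of the first $n$ steps. This preserves both inequalities and those steps. So $R_n\ge\rho^n$ for every $n$, which contradicts $\rho^*<\rho$. ∎
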